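\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Pfin}{\mathcal{P}_{\mathrm{fin}}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\Ds}{\Diamond}
\newcommand{\Dv}{{\diamond}}
\newcommand{\Dplus}{\mathbin{\Diamond_{+}}}
\newcommand{\mk}[1]{\underline{#1}}

\title{Short proofs for the Sch\"utzenberger product\\ of syntactic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

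\begin{document}
\maketitle

\begin{abstract}
Gehrke, Petri\c san and Reggio extended the Sch\"utzenberger product to
Boolean spaces with internal monoids. They described the languages recognised
by its unary and binary forms, and found ultrafilter equations for the product
with the one-point space. We give simpler, self-contained proofs of these
results.

For the recognition theorems, the morphisms used for the easy inclusion can be
given arbitrary values on letters once finite unions are allowed. They are
therefore all the morphisms, and both inclusions come from one formula. For
the equations, the back-and-forth condition says that two closed sets are
equal. Testing this on clopens gives soundness and completeness together. We
also show by examples where Boolean closures must be placed in two of the
original statements.
\end{abstract}

\section{Introduction}

Two traditions meet in the topological theory of language recognition. From
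automata theory comes the practice of matching an operation on languages with
a product of monoids. From semantics comes Stone duality, where an existential
modality is matched with the Vietoris space. The model result on the first
side concerns concatenation: the product introduced by
Sch\"utzenberger~\cite{Sch65} recognises marked concatenations, and
Reutenauer~\cite{Reu79} proved that it recognises nothing outside the Boolean
algebra generated by these and their factors.

Building on~\cite{GGP08,GGP10}, Gehrke, Petri\c san and Reggio~\cite{GPR16}
carried this result beyond regular languages. Their paper has four theorems.
The first identifies a unary product with one layer of existential
quantification. The next two are global and local forms of Reutenauer's
theorem, and the last is an equational characterisation. We reprove all four.

Later work has widened the setting. Chen and Urbat~\cite{CU16} treat binary
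products in algebraic categories, for regular languages. In~\cite{GPR17},
codensity monads and measures lead to a Reutenauer-type theorem for quantifiers
given by finite semirings. Borlido and Gehrke~\cite{BG18} simplify the
construction of maps into Vietoris spaces and apply it to monadic second-order
quantifiers, leaving aside the algebraic part of the first-order case.

Two statements in~\cite{GPR16} need care. They treat the languages recognised
by a space as a Boolean algebra, although different languages may require
different morphisms. We state them with the Boolean closures that the proofs
in~\cite{GPR16} require. When the recognised languages do form Boolean
algebras, these are exactly the printed statements. Appendix~\ref{a:examples}
shows that the literal readings fail in general, already for finite spaces.

\medskip\noindent
\textbf{Contributions and Structure.}
Sections~\ref{s:prelim} and~\ref{s:rec} fix notation and reduce recognition to
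a statement about words. Section~\ref{s:unary} proves the theorem on the unary
product (Theorem~\ref{t:unary}). The point is that its harder inclusion needs
no argument of its own: by freeness, the construction for the easier inclusion
already lists every morphism. Section~\ref{s:binary} obtains the global and
local Reutenauer theorems in the same way (Theorems~\ref{t:global}
and~\ref{t:local}). Section~\ref{s:eq} derives the equational characterisation
(Theorem~\ref{t:eq}) by taking closures in one identity between sets of words.
Section~\ref{s:concl} compares these proofs with the original ones and records
the ideas we borrow. We use no result of~\cite{GPR16} or of its successors.

\section{Preliminaries}\label{s:prelim}

\subsection{Stone duality and Vietoris spaces}

We write $\langle\mathcal G\rangle$ for the Boolean algebra generated by a
family $\mathcal G$ of subsets of a given set. A \emph{Boolean space} is a
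compact Hausdorff space with a basis of clopens. We need three elementary
facts about Boolean spaces.
\begin{itemize}
\item[(T1)] Continuous maps send closed sets to closed sets, and so commute
with closure.
\item[(T2)] Two closed sets that meet the same clopens are equal.
\item[(T3)] If a family $\mathcal G$ of clopens and their complements generate
the topology, then $\langle\mathcal G\rangle$ is the algebra of all clopens.
\end{itemize}

For a set $W$, the Boolean space $\beta W$ of ultrafilters on $W$ contains $W$
as a dense subset. Its clopens are the sets $\widehat L=\{\mu\mid L\in\mu\}$
for $L\subseteq W$, and $\widehat L$ is the closure of $L$. A map $f$ from $W$
to a Boolean space has a unique continuous extension $\bar f$ to $\beta W$.
For clopen $C$ we have
\begin{equation}\label{e:trace}
\bar f^{-1}(C)=\widehat{f^{-1}(C)},
\end{equation}
since the two sides are clopens with the same trace on $W$. In particular, a
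map of sets $p\colon E\to W$ extends to $\beta p\colon\beta E\to\beta W$.

The ultrafilters of a Boolean subalgebra $\B\subseteq\Pow(W)$ form a Boolean
space $X_\B$, whose clopens are the sets $U_L=\{x\mid L\in x\}$ for
$L\in\B$~\cite{Sto36}. The map $q_\B\colon\beta W\to X_\B$,
$\mu\mapsto\mu\cap\B$, is a continuous surjection, and
$q_\B^{-1}(U_L)=\widehat L$.

The \emph{Vietoris space} $\V(Z)$ of a Boolean space $Z$ is the set of closed
subsets of $Z$. Its topology is generated by the sets
\[
\Dv C=\{K\in\V(Z)\mid K\cap C\neq\emptyset\},\qquad C\subseteq Z\text{ clopen},
\]
and their complements. It is again Boolean~\cite[\S4]{Mic51}, and by (T3) the
sets $\Dv C$ generate its clopens. The non-empty closed sets form the clopen
subspace $\V^+(Z)=\Dv Z$.

\subsection{Marked words}

Fix a finite alphabet $\Sigma$. In $\Sigma\times2$ we write $a$ for $(a,0)$
and $\mk a$ for $(a,1)$, so that $\Sigma^*\subseteq(\Sigma\times2)^*$. A
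\emph{marked word} is a word $u\mk av$ with $u,v\in\Sigma^*$ and $a\in\Sigma$.
The set of marked words is denoted by $\Sigma^*\otimes\mathbb N$. For
$w\in\Sigma^*$ and a language $L$ over $\Sigma\times2$, put
\[
\partial w=\{u\mk av\mid w=uav\},\qquad
L_\exists=\{w\mid \partial w\cap L\neq\emptyset\}.
\]
Then $\partial\varepsilon=\emptyset$ and $\partial a=\{\mk a\}$. A position of
$ww'$ lies in $w$ or in $w'$, which gives the Leibniz rule
\begin{equation}\label{e:leibniz}
\partial(ww')=(\partial w)\,w'\;\cup\;w\,(\partial w').
\end{equation}

\section{Recognition by spaces with internal monoids}\label{s:rec}

\begin{definition}[\cite{GPR16}]
A \emph{Boolean space with an internal monoid} $(X,M)$ is a Boolean space $X$
with a dense subset $M$ carrying a monoid structure, such that left and right
multiplication by each $m\in M$ extend to continuous maps
$\lambda_m,\rho_m\colon X\to X$. A \emph{morphism} is a continuous map that
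restricts to a morphism of the monoids. A language $L\subseteq\Sigma^*$ is
\emph{recognised} by a morphism $(\beta\Sigma^*,\Sigma^*)\to(X,M)$ if
$\widehat L$ is the preimage of a clopen.
\end{definition}

By density, the maps $\lambda_m$ and $\rho_m$ automatically form commuting
actions of $M$. Spaces with internal semigroups are defined likewise, with
$\Sigma^+$ in place of $\Sigma^*$, and the rest of this section applies to
them too.

Morphisms $(\beta\Sigma^*,\Sigma^*)\to(X,M)$ are exactly the extensions
$\bar f$ of monoid morphisms $f\colon\Sigma^*\to M$, so we work with $f$
itself. By~\eqref{e:trace}, the languages it recognises form the Boolean
algebra
\[
\Rec(f)=\{f^{-1}(C)\mid C\subseteq X\text{ clopen}\}.
\]
This algebra is generated by the preimages of any family that generates the
clopens of $X$. It is closed under quotients, because
$u^{-1}f^{-1}(C)=f^{-1}(\lambda_{f(u)}^{-1}C)$, and similarly on the right.
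Put
\[
\Rec(X,\Sigma)=\bigcup_f\Rec(f),\qquad
\B(X,\Sigma)=\langle\Rec(X,\Sigma)\rangle .
\]
Quotients commute with Boolean operations, so $\B(X,\Sigma)$ is also closed
under quotients.

\section{The unary Sch\"utzenberger product}\label{s:unary}

Let $(X,S)$ be a Boolean space with an internal semigroup, and let
$\Pfin^+(S)$ be the set of finite non-empty subsets of $S$.

\begin{definition}[\cite{GPR16}]
The \emph{unary Sch\"utzenberger product} of $(X,S)$ consists of
$\Ds X=\V^+(X)\times X$ and $\Ds S=\Pfin^+(S)\times S$, with multiplication
\[
(T,s)(T',s')=(Ts'\cup sT',\,ss').
\]
\end{definition}

This is again a Boolean space with an internal semigroup; the routine check is
in Appendix~\ref{a:welldef}. Given a morphism $h\colon\Sigma^+\to S$ and a
finite non-empty set $F$ of morphisms $(\Sigma\times2)^+\to S$ extending $h$,
define
\[
\xi_F(w)=\Bigl(\,\bigcup_{\tau\in F}\tau[\partial w],\ h(w)\Bigr).
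\]

\begin{proposition}\label{p:unary}
The morphisms $\Sigma^+\to\Ds S$ are exactly the maps $\xi_F$.
\end{proposition}

\begin{proof}
Applying $\tau\in F$ to~\eqref{e:leibniz} gives
$\tau[\partial(ww')]=\tau[\partial w]\,h(w')\cup h(w)\,\tau[\partial w']$.
Taking the union over $F$ shows that $\xi_F$ is a morphism.

Given a morphism $f$, write $f(a)=(T_a,s_a)$. Let $F$ consist of all morphisms
$\tau$ with $\tau(a)=s_a$ and $\tau(\mk a)\in T_a$ for every $a\in\Sigma$.
Since all the $T_a$ are finite and non-empty, so is $F$, and
$\xi_F(a)=(T_a,s_a)$. The morphisms $f$ and $\xi_F$ agree on letters, so they
are equal.
\end{proof}

Let $\mathcal Q=\{L_\exists\mid L\in\Rec(X,\Sigma\times2)\}$. Write
$\B(X,\Sigma\times2)_\exists$ for the least Boolean subalgebra of
$\Pow(\Sigma^+)$ that contains $\mathcal Q$ and is closed under quotients.

\begin{theorem}[{\cite[\S4.2]{GPR16}}]\label{t:unary}
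For every Boolean space with an internal semigroup $(X,S)$,
\[
\B(\Ds X,\Sigma)=\bigl\langle\,\B(X,\Sigma)\cup\B(X,\Sigma\times2)_\exists\,\bigr\rangle .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{p:unary}, the left side is generated by the languages
\begin{equation}\label{e:unary}
\xi_F^{-1}(\V^+(X)\times C)=h^{-1}(C)
\qquad\text{and}\qquad
\xi_F^{-1}(\Dv C\times X)=\bigcup_{\tau\in F}\bigl(\tau^{-1}(C)\bigr)_\exists ,
\end{equation}
with $C\subseteq X$ clopen. Every $h$ occurs here, and so does every singleton
$F=\{\tau\}$. Hence the left side equals
$\langle\Rec(X,\Sigma)\cup\mathcal Q\rangle$. Being closed under quotients, it
also contains $\B(X,\Sigma\times2)_\exists$.
\end{proof}

\begin{remark}\label{r:unary}
Extending $h$ by $\tau(\mk a)=h(a)$ gives $(\tau^{-1}(C))_\exists=h^{-1}(C)$.
Thus $\Rec(X,\Sigma)\subseteq\mathcal Q$, and the theorem shortens to
$\B(\Ds X,\Sigma)=\langle\mathcal Q\rangle$.

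For monoids one uses $\Pfin$ and $\V$ in place of $\Pfin^+$ and $\V^+$. The
first half of Proposition~\ref{p:unary} and the formulas~\eqref{e:unary} hold
unchanged. So if $\tau$ recognises the models of $\Phi(x)$, then
$\xi_{\{\tau\}}$ recognises those of $\exists x.\Phi(x)$, which is the other
recognition result of~\cite[\S4]{GPR16}.
\end{remark}

\section{The Sch\"utzenberger product for two spaces}\label{s:binary}

Let $(X,M)$ and $(Y,N)$ be Boolean spaces with internal monoids. For
$T\subseteq M\times N$, write $mT=\{(mx,y)\mid(x,y)\in T\}$ and
$Tn=\{(x,yn)\mid(x,y)\in T\}$.

\begin{definition}[\cite{GPR16}]
The \emph{binary Sch\"utzenberger product} consists of
$\Ds(X,Y)=\V(X\times Y)\times X\times Y$ and
$\Ds(M,N)=\Pfin(M\times N)\times M\times N$, with multiplication
\[
(T,m,n)(T',m',n')=(Tn'\cup mT',\,mm',\,nn').
\]
\end{definition}

Appendix~\ref{a:welldef} checks that this is a Boolean space with an internal
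monoid. A clopen of $X\times Y$ is a finite union of clopen rectangles
$C\times D$, and $\Dv$ preserves finite unions. So the sets $\Dv(C\times D)$
generate the clopens of $\V(X\times Y)$.

Given morphisms $\phi_1\colon\Sigma^*\to M$ and $\phi_2\colon\Sigma^*\to N$
and a finite set $F\subseteq M\times\Sigma\times N$, define
\[
\zeta_F(w)=\{(\phi_1(u)\,m,\ n\,\phi_2(v))\mid(m,a,n)\in F,\ u\mk av\in\partial w\}.
\]
Directly from this definition,
\begin{equation}\label{e:binary}
\zeta_F^{-1}(\Dv(C\times D))=
\bigcup_{(m,a,n)\in F}\phi_1^{-1}(\rho_m^{-1}C)\;a\;\phi_2^{-1}(\lambda_n^{-1}D).
\end{equation}
We write $\zeta_a$ for $\zeta_{\{(1,a,1)\}}$. In that case the right side is
$\phi_1^{-1}(C)\,a\,\phi_2^{-1}(D)$.

\begin{proposition}\label{p:binary}
The morphisms $\Sigma^*\to\Ds(M,N)$ are exactly the maps
$\langle\zeta_F,\phi_1,\phi_2\rangle$.
\end{proposition}

\begin{proof}
We have $\zeta_F(\varepsilon)=\emptyset$, and~\eqref{e:leibniz} gives
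$\zeta_F(ww')=\zeta_F(w)\phi_2(w')\cup\phi_1(w)\zeta_F(w')$. So these maps are
morphisms. Since $\zeta_F(a)=\{(m,n)\mid(m,a,n)\in F\}$, their values on
letters can be chosen at will, so there are no others.
\end{proof}

\begin{theorem}[global Reutenauer theorem, {\cite[\S5]{GPR16}}]\label{t:global}
The algebra $\B(\Ds(X,Y),\Sigma)$ is generated by the languages $L_1$, $L_2$
and $L_1aL_2$, where $L_1\in\Rec(X,\Sigma)$, $L_2\in\Rec(Y,\Sigma)$ and
$a\in\Sigma$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:binary}, it is generated by the languages
$\phi_1^{-1}(C)$, $\phi_2^{-1}(D)$ and~\eqref{e:binary}. As $\rho_m$ and
$\lambda_n$ are continuous, \eqref{e:binary} is a finite union of languages
$L_1aL_2$. Every $L_1aL_2$ occurs, with $F=\{(1,a,1)\}$.
\end{proof}

\begin{corollary}
If $L_1\in\Rec(X,\Sigma)$ and $L_2\in\Rec(Y,\Sigma)$, then a single morphism
into $\Ds(M,N)$ recognises $L_1L_2$.
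\end{corollary}

\begin{proof}
Let $L_1=\phi_1^{-1}(C)$, $L_2=\phi_2^{-1}(D)$ and
$F=\{(1,a,\phi_2(a))\mid a\in\Sigma\}$. Then~\eqref{e:binary} is
$L_1(L_2\setminus\{\varepsilon\})$. If $\varepsilon\in L_2$, take its union
with $L_1$.
\end{proof}

\begin{theorem}[local Reutenauer theorem, {\cite[\S5]{GPR16}}]\label{t:local}
Fix $\phi_1$ and $\phi_2$. The languages recognised by the continuous extension
of
\[
\langle\langle\zeta_a\rangle_{a\in\Sigma},\phi_1,\phi_2\rangle\colon
\Sigma^*\to\V(X\times Y)^\Sigma\times X\times Y
\]
are exactly the Boolean combinations of the languages $L_1$, $L_2$ and
$L_1aL_2$, where $L_1\in\Rec(\phi_1)$, $L_2\in\Rec(\phi_2)$ and $a\in\Sigma$.
\end{theorem}

\begin{proof}
The clopens of the target are generated by the cylinders over $C$, over $D$,
and over $\Dv(C\times D)$ in coordinate $a$. By~\eqref{e:binary}, their
preimages are precisely the languages listed.
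\end{proof}

\section{Ultrafilter equations}\label{s:eq}

For $\mu,\nu\in\beta\Sigma^*$, a language \emph{satisfies} the equation
$\mu\approx\nu$ if it belongs to both ultrafilters or to neither. The languages
satisfying a given equation form a Boolean algebra. An equation \emph{holds} in
a family of languages if every member satisfies it.

Let $\B\subseteq\Pow(\Sigma^*)$ be a Boolean subalgebra. (Closure under
quotients, assumed in~\cite{GPR16}, will not be needed.) Put
\[
\B\Dplus2=\bigl\langle\,\B\cup\{La\Sigma^*\mid L\in\B,\ a\in\Sigma\}\,\bigr\rangle .
\]
For $a\in\Sigma$, define $f_a,f_r\colon\Sigma^*\otimes\mathbb N\to\Sigma^*$ by
$f_a(u\mk bv)=uav$ and $f_r(u\mk bv)=u$.

\begin{definition}[\cite{GPR16}]\label{d:eq}
The set $\mathcal E(\B\Dplus2)$ consists of the equations $\mu\approx\nu$ that
hold in $\B$ and have the following two properties for every $a\in\Sigma$.
\begin{itemize}
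\item Whenever $\beta f_a(\gamma)=\mu$, there is $\delta$ with
$\beta f_a(\delta)=\nu$ such that $\beta f_r(\gamma)\approx\beta f_r(\delta)$
holds in $\B$.
\item The same is true with $\mu$ and $\nu$ exchanged.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[\S6]{GPR16}}]\label{t:eq}
A language belongs to $\B\Dplus2$ if and only if it satisfies every equation in
$\mathcal E(\B\Dplus2)$.
\end{theorem}

We use a standard consequence of Stone duality (compare~\cite{GGP08,GGP10}),
whose proof we recall.

\begin{lemma}\label{l:galois}
Let $\mathcal A\subseteq\Pow(\Sigma^*)$ be a Boolean subalgebra. If $K$
satisfies every equation that holds in $\mathcal A$, then $K\in\mathcal A$.
\end{lemma}

\begin{proof}
The images of $\widehat K$ and of its complement under $q_{\mathcal A}$ cover
$X_{\mathcal A}$. They are closed by (T1) and disjoint by hypothesis. So the
first is a clopen $U_L$ with $L\in\mathcal A$, and
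$\widehat K=q_{\mathcal A}^{-1}(U_L)=\widehat L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:eq}]
By Lemma~\ref{l:galois}, it suffices to show that $\mathcal E(\B\Dplus2)$ is
the set of all equations that hold in $\B\Dplus2$. The set
\[
P_a(\mu)=(q_\B\circ\beta f_r)\bigl[(\beta f_a)^{-1}(\mu)\bigr]\subseteq X_\B
\]
is closed by (T1), and the two properties in Definition~\ref{d:eq} say that
$P_a(\mu)=P_a(\nu)$. For $L\in\B$ we have $f_a[f_r^{-1}(L)]=La\Sigma^*$. Taking
closures, by (T1) and~\eqref{e:trace}, gives
$\beta f_a[(\beta f_r)^{-1}(\widehat L)]=\widehat{La\Sigma^*}$. In other words,
\begin{equation}\label{e:meets}
P_a(\mu)\cap U_L\neq\emptyset\quad\Longleftrightarrow\quad La\Sigma^*\in\mu .
\end{equation}
By (T2), therefore, $P_a(\mu)=P_a(\nu)$ if and only if $La\Sigma^*$ satisfies
$\mu\approx\nu$ for every $L\in\B$. So $\mu\approx\nu$ lies in
$\mathcal E(\B\Dplus2)$ exactly when all the generators of $\B\Dplus2$ satisfy
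it.
\end{proof}

\begin{remark}
The argument for~\eqref{e:meets} applies to any maps $p\colon E\to W$ and
$g\colon E\to Z$ with $Z$ Boolean: the closed set $\bar g[(\beta p)^{-1}(\mu)]$
meets a clopen $C$ if and only if $p[g^{-1}(C)]\in\mu$. Take $p(u,v)=uav$ and
$g(u,v)=(\phi_1(u),\phi_2(v))$. Then $p[g^{-1}(C)]=\zeta_a^{-1}(\Dv C)$, so by
\eqref{e:trace} and (T2) this closed set is $\bar\zeta_a(\mu)$. Hence the map
that~\cite{GPR16} attaches to this span is the one used in
Theorem~\ref{t:local}.
\end{remark}

\section{Conclusion}\label{s:concl}

In~\cite{GPR16} the two inclusions of Theorem~\ref{t:unary} are proved
separately. One requires two constructions of morphisms, a diagonal one and one
obtained from a span of Stone--\v Cech compactifications. The other expands an
arbitrary morphism along a word, by a formula taken from~\cite{Reu79}, and
regroups four kinds of factorisation into quantified languages.
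Theorem~\ref{t:global} is likewise proved by a construction followed by an
expansion. Here each theorem needs one construction, checked
by~\eqref{e:leibniz}, and an arbitrary morphism is only ever evaluated on
letters.

The ingredients of this argument are older. Propositions~\ref{p:unary}
and~\ref{p:binary} are forms of Reutenauer's formula, and the device of
choosing one element from each $T_a$ comes from~\cite{GPR16}. Determining a
derivation by its values on free generators is the principle behind Fox's free
differential calculus~\cite{Fox53}. The saving lies in using that principle to
get the harder inclusion from the easier one.

The original proof of Theorem~\ref{t:eq} uses two transfer lemmas, one of which
builds an ultrafilter from a filter base, and a claim proved by two compactness
arguments. Soundness and completeness are then treated in turn. We replace the
lemmas and both directions by the equivalence~\eqref{e:meets}, and the claim by
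Lemma~\ref{l:galois}. The general identity behind~\eqref{e:meets} appears
in~\cite[\S3]{BG18}, where it is used for recognition rather than for
equations. Comparing closed successor sets through the clopens they meet is the
usual reason why modal equivalence is a bisimulation on descriptive frames;
see~\cite{BFV10}.

\appendix

\section{Addenda to the definitions of the products}\label{a:welldef}

We check that both products are recognisers. The continuity argument is the one
given in~\cite{GPR16} for the unary product; it covers the binary product too.

\begin{lemma}
The pair $(\Ds X,\Ds S)$ is a Boolean space with an internal semigroup, and
$(\Ds(X,Y),\Ds(M,N))$ is a Boolean space with an internal monoid.
\end{lemma}

\begin{proof}
\emph{Associativity.} Both bracketings of a triple product have first
coordinate $T_1s_2s_3\cup s_1T_2s_3\cup s_1s_2T_3$ in the unary case, and
$T_1n_2n_3\cup m_1T_2n_3\cup m_1m_2T_3$ in the binary case. The identity of
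$\Ds(M,N)$ is $(\emptyset,1,1)$.

\emph{Density.} Let $A$ be dense in a Boolean space $Z$. A basic open set of
$\V(Z)$ consists of the closed sets that lie in a clopen $C_0$ and meet clopens
$C_1,\dots,C_k$. If there is such a closed set, then each $C_0\cap C_j$ with
$j\geq1$ is non-empty. Choosing a point of $A$ in each gives a member of
$\Pfin(A)$ in the basic open set. So $\Pfin(A)$ is dense in $\V(Z)$, and hence
$\Pfin^+(A)$ is dense in the clopen $\V^+(Z)$. Apply this to $A=S$ and to
$A=M\times N$.

\emph{Continuity.} Left multiplication by $(T,s)$, respectively by $(T,m,n)$,
extends to
\begin{align*}
(K,x)&\mapsto\bigl(\{\lambda_t(x)\mid t\in T\}\cup\lambda_s[K],\ \lambda_s(x)\bigr),\\
(K,x,y)&\mapsto\bigl(\{(m',\lambda_{n'}(y))\mid(m',n')\in T\}\cup
(\lambda_m\times\mathrm{id})[K],\ \lambda_m(x),\ \lambda_n(y)\bigr).
\end{align*}
In both cases the first coordinate has the form
$(K,z)\mapsto\{g_1(z),\dots,g_k(z)\}\cup g[K]$, with $g$ and the $g_j$
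continuous. This closed set meets a clopen $C$ if and only if
$K\in\Dv g^{-1}(C)$ or $z\in\bigcup_jg_j^{-1}(C)$, which is a clopen condition.
Right multiplication is symmetric.
\end{proof}

\section{Addenda to Sections~\ref{s:unary} and~\ref{s:binary}}\label{a:examples}

The following examples concern the wording of Theorems~\ref{t:unary}
and~\ref{t:global} and are not used in their proofs. All spaces are finite and
discrete.

\begin{example}
Neither theorem remains true if the algebra generated by the languages that the
product recognises is replaced by the set of those languages.

For Theorem~\ref{t:unary}, take $X=S=\mathbb Z/2$ and $|\Sigma|=3$. The
non-empty words in which every letter occurs an even number of times form a
language in $\B(X,\Sigma)$. Its syntactic semigroup has eight elements, while
$\Ds S$ has six. So $\Ds S$ does not recognise it.

For Theorem~\ref{t:global}, take trivial $M$ and $N$, and $\Sigma=\{a,b\}$. The
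syntactic monoid of $\Sigma^*a\Sigma^*\cap\Sigma^*b\Sigma^*$ has four elements,
while $\Ds(M,N)$ has two.
\end{example}

\begin{example}
Theorem~\ref{t:unary} also fails if, in the definition of $\mathcal Q$, the
language $L$ ranges over the generated algebra $\B(X,\Sigma\times2)$.

Let $X=S$ be the symmetric group on three points, and let $\Sigma=\{a\}$. In
$\Ds S$,
\[
(T,s)^n=\Bigl(\bigl(\textstyle\bigcup_{i<n}s^iTs^{-i}\bigr)s^{n-1},\ s^n\Bigr).
\]
Since $s$ has order $1$, $2$ or $3$, we get $(T,s)^3=(T,s)^9$. So no language
in $\B(\Ds X,\Sigma)$ separates $a^3$ from $a^9$.

Let $r$ be a $3$-cycle and $t$ a transposition. Define morphisms by
$\tau_1(a)=\tau_2(\mk a)=r$ and $\tau_1(\mk a)=\tau_2(a)=t$, and put
$L=\tau_1^{-1}(t)\cap\tau_2^{-1}(r)\in\B(X,\Sigma\times2)$. The word
$a^i\mk aa^j$ lies in $L$ if and only if $r^itr^j=t$ and $t^irt^j=r$. This
means that $i\equiv j\pmod 3$ and that $i$ and $j$ are both even. There is such
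a pair with $i+j=8$, namely $i=j=4$, and none with $i+j=2$. Thus $L_\exists$
separates $a^9$ from $a^3$.
\end{example}

The correct statement for this larger family uses powers of $X$. The sets
$\Rec(X^k,\Sigma\times2)$ increase with $k$, and their union is
$\B(X,\Sigma\times2)$. Applying Remark~\ref{r:unary} to each $X^k$ therefore
gives
\[
\bigl\langle\{L_\exists\mid L\in\B(X,\Sigma\times2)\}\bigr\rangle
=\bigcup_{k\geq1}\B\bigl(\Ds(X^k),\Sigma\bigr).
\]

\end{document}
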